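# A short proof that k-splits are regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrmann proved that every $k$-split of a point configuration is regular, and hence gives a facet of the secondary polytope. We give a short direct proof. A count produces a point $v$ lying in all maximal cells but one. Normalize the equations $h_1,\dots,h_{k-1}$ of the walls of the exceptional cell by $h_j(v)=1$. Then $\max(0,h_1,\dots,h_{k-1})$ induces the subdivision.

## 1. Introduction

Let $\mathcal A$ be a finite point configuration that affinely spans $\mathbb R^d$, with repeated points allowed, and let $P=\operatorname{conv}\mathcal A$. A *$k$-split* of $\mathcal A$ is a coarsest subdivision that has $k$ maximal cells and an interior cell of codimension $k-1$. The main theorem of Herrmann's paper [H, Theorem 4.9] says that all $k$-splits are regular. We prove it without using the hypothesis "coarsest".

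**Theorem.** *Every subdivision of $\mathcal A$ that has $k$ maximal cells and an interior cell of codimension $k-1$ is regular.*

### Previous work

For polytopes, the case $k=2$ is due to Herrmann and Joswig [HJ, Lemma 3.5]. The only proof for general $k$ that I know is Herrmann's, whose construction is also the one recalled by Schröter [S, Section 2]. It has four stages.

1. Identify the tight span, the abstract complex dual to the interior cells, as a $(k-1)$-simplex.
2. Project along the distinguished interior cell, form a fan in $\mathbb R^{k-1}$, and identify its dual complex with the tight span.
3. Deduce that the fan is simplicial with $k$ rays. Assign heights to the rays and interpolate.
4. Check that the interpolated function induces the subdivision. This requires strict convexity across the walls.

The printed proof is brief because it leaves the verification of stages 1 and 4 to the reader.

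A related result is due to Edidin and Lisk [EL, Section 7]: a complete rational fan is polytopal if one of its cones contains all rays but one. To apply this to a $k$-split, one must still construct the fan and determine its rays.

### What is new

The contribution is the proof. Of stage 1 we need only one consequence, that *some point lies in all maximal cells but one*, and we get it by counting along a single chain of cells. Stages 2 and 3 disappear: there is no dual complex, projection, enumeration of rays or proof of simpliciality. The lifting function is a maximum of linear forms, so its convexity needs no check. That it induces the right cells follows from the identity $x=(x-tv)+tv$.

The simplex structure from which the earlier proof starts becomes a corollary. The argument also gives a regularity criterion with no restriction on the number of cells. Both are recorded in Section 4.

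## 2. Definitions

We use the standard definitions [DRS, Section 2.3], as in [H]. A *subdivision* $\Sigma$ of $\mathcal A$ is a collection of subconfigurations, closed under taking faces, whose convex hulls cover $P$ and have pairwise disjoint relative interiors.

These convex hulls are the *cells*. They form a polytopal complex with support $P$. Thus any two cells meet in a common face, and the maximal cells are $d$-dimensional. A facet of a maximal cell that meets $\operatorname{int}P$ is shared with a second maximal cell, which lies on its other side. A cell is *interior* if it is not contained in the boundary of $P$. Its relative interior then lies in $\operatorname{int}P$.

A point of $\mathcal A$ is *used* if it belongs to some member of $\Sigma$. Each $B\in\Sigma$ consists of all the used points in $\operatorname{conv}B$. Indeed, let $a\in B'\in\Sigma$ lie in $\operatorname{conv}B$. The faces of $B$ and $B'$ whose hulls have $a$ in their relative interior must coincide, so $a\in B$.

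A weight $\omega:\mathcal A\to\mathbb R$ induces a subdivision $\Sigma_\omega$. Its maximal members are the $d$-dimensional sets $\{a\in\mathcal A:\omega(a)=h(a)\}$, where $h$ is an affine function with $h\le\omega$ on $\mathcal A$. Subdivisions of this form are *regular*.

We will use the defining property of a face:

> **(F)** If a face of a polytope $Q$ contains an inner point of a segment in $Q$, then it contains the whole segment.

## 3. Proof of the theorem

If $k=1$, put $P_0=P$, $r=0$ and $w=h_0=0$, and go to Step 3. Now let $k\ge2$.

### Step 1. A point in all maximal cells but one

*If $F\subsetneq G$ are interior cells, then some maximal cell contains $F$ but not $G$.*

To see this, take $x\in\operatorname{relint}F$ and $y\in G\setminus F$. Since $x\in\operatorname{int}P$, some maximal cell $Q$ contains $x+\varepsilon(x-y)$ for arbitrarily small $\varepsilon>0$. Then $x\in Q$, so $F$ is a face of $Q$, and (F) gives $y\notin Q$.

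Extend the given interior cell $G_0$ of codimension $k-1$ to a chain of cells $G_0\subsetneq G_1\subsetneq\dots\subsetneq G_{k-1}$. Let $n_i$ be the number of maximal cells containing $G_i$. Then
$$k\ge n_0>n_1>\dots>n_{k-1}\ge1,$$
so $n_0=k$ and $n_1=k-1$. Let $P_0$ be the maximal cell that does not contain $G_1$. Choose $v\in G_1\setminus P_0$, and put the origin in $\operatorname{relint}G_0$. Then:

> **(∗)** The origin lies in $\operatorname{int}P$ and in every maximal cell, and $v$ lies in every maximal cell except $P_0$.

### Step 2. The lifting function

Let $W_1,\dots,W_r$ be the facets of $P_0$ that contain the origin, and let $P_j$ be the maximal cell on the other side of $W_j$. Since $v\in P_j\setminus W_j$, there is a linear form $h_j$ with
$$h_j|_{W_j}=0,\qquad h_j(v)=1,$$
and this form is nonpositive on $P_0$. Put $h_0=0$ and
$$w=\max(h_0,h_1,\dots,h_r).$$
We claim that $P_0,\dots,P_r$ are all the maximal cells, and that
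$$P_j=\{x\in P: w(x)=h_j(x)\}\qquad(0\le j\le r).\tag{1}$$

Let $C_j=\mathbb R_{\ge0}P_j$ be the convex cone spanned by $P_j$. The cone $C_0$ is cut out by the inequalities $h_1,\dots,h_r\le0$. For $j\geq1$, its facet $C_0\cap\{h_j=0\}$ is spanned by $W_j$ and therefore lies in $C_j$.

Let $x\in P$ satisfy $w(x)=h_j(x)=t$. Note that $t\ge0$. If $j=0$, then $x\in C_0$. If $j\ge1$, then
$$h_i(x-tv)=h_i(x)-t\le0\qquad(1\le i\le r),$$
with equality for $i=j$. Hence $x-tv\in C_j$. Since also $v\in C_j$, we get
$$x=(x-tv)+tv\in C_j .$$

In both cases $\varepsilon x\in P_j$ for some $0<\varepsilon<1$. A maximal cell $Q$ containing $x$ contains the segment $[0,x]$. Applying (F) to its face $Q\cap P_j$ gives $x\in P_j$.

So the right-hand side of (1) is contained in $P_j$. These right-hand sides cover $P$, and an interior point of a maximal cell lies in no other maximal cell. Therefore every maximal cell is one of the $P_j$, and $w=h_j$ on $\operatorname{int}P_j$. By continuity $w=h_j$ on $P_j$, which proves the claim.

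### Step 3. The weights

Put $\omega(a)=w(a)$ if $a$ is used, and $\omega(a)=w(a)+1$ otherwise. Then $h_j\le\omega$ on $\mathcal A$. By (1), which is trivial for $k=1$, equality holds exactly at the used points of $P_j$. So every maximal member of $\Sigma$ is a maximal member of $\Sigma_\omega$. Their hulls already cover $P$, so $\Sigma=\Sigma_\omega$. ∎

## 4. An example and consequences

Nothing in this section is needed for the theorem.

**Example.** Cut the cube $[-\frac12,\frac12]^3$ into three square pyramids according to which coordinate is largest. This is one of the 3-splits in [H]. Let $P_0$ be the pyramid where $x_3$ is largest, and let $v=(\frac12,\frac12,-\frac12)$. The proof gives $w=\max(0,\,x_1-x_3,\,x_2-x_3)$.

Steps 2 and 3 use only (∗), so they prove more than the theorem.

**Corollary 1.** *Let $\Sigma$ be a subdivision of $\mathcal A$ with at least two maximal cells. Suppose that some point of $\operatorname{int}P$ lies in all maximal cells, and that some point lies in all of them except exactly one. Then $\Sigma$ is regular. If $\Sigma$ uses every point of $\mathcal A$, it corresponds to a facet of the secondary polytope.*

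*Proof.* Regularity is Steps 2 and 3. Suppose that all points are used. A weight inducing $\Sigma$ is then the restriction of a function $g$ on $P$ that is affine on each cell. After subtracting an affine function, we may assume that $g=0$ on $P_0$.

For $j\ge1$, the affine function $g|_{P_j}$ vanishes on $W_j$, so it is a multiple of $h_j$. Evaluating at $v$ shows that it equals $g(v)h_j$. Hence $g=g(v)w$. The secondary cone of $\Sigma$ is therefore a ray modulo affine functions. Such rays correspond to the facets of the secondary polytope [GKZ, Chapter 7]. ∎

For example, take a pyramid over any polytope and subdivide it by coning its facets from an interior point. Corollary 1 applies with $v$ the apex, although this subdivision is a $k$-split only when the base is a simplex.

Step 2 also shows that $C_j=\mathbb R_{\ge0}W_j+\mathbb R_{\ge0}v$ for $j\ge1$. So, modulo their lineality space, the fans that arise have the shape assumed in [EL]. Here that shape is a conclusion.

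Finally we recover the starting point of the earlier proof. Up to sign, the *tight span* of $\omega$ is the complex of bounded faces of the polyhedron
$$E=\{h\text{ affine}: h\le\omega\text{ on }\mathcal A\}.$$

**Corollary 2** (Herrmann). *The tight span of a $k$-split is a $(k-1)$-simplex.*

*Proof.* We have $r=k-1$. The common kernel of $h_1,\dots,h_{k-1}$ is the linear span of the smallest face of $P_0$ containing the origin. That face is $G_0$, which has codimension $k-1$. So these forms are linearly independent.

The vertices of $E$ correspond to the maximal cells, so they are $h_0,\dots,h_{k-1}$. The inequality $h(0)\le0$ holds on $E$, because $0\in P_0$ and $\omega$ vanishes on the used points of $P_0$. The face it defines contains every vertex of $E$, and hence every bounded face. This face is itself bounded, because $0\in\operatorname{int}P$. So the tight span is the face complex of the simplex $\operatorname{conv}(0,h_1,\dots,h_{k-1})$. ∎
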